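\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\d{\,\mathrm{d}}
\def\1{\mathbf{1}}
\def\pp{\mathsf{p}}
\def\bb{\mathfrak{b}}
\def\rr{\mathfrak{r}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}

\title{\textbf{Sharp weak discretization rates for stable-driven SDEs with Lebesgue drift, up to criticality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the weak order of the truncated and time randomized Euler scheme for SDEs with additive $\alpha$-stable noise, $\alpha\in(1,2]$, and $L^q-L^p$ drift. If $\frac dp+\frac\alpha q<\alpha-1$ and $p\ge2$, a grid refined near the final time gives the order $\frac{\alpha-1}\alpha$ for the pointwise error on the densities, however small the gap to criticality is. In total variation this order persists at criticality, up to an arbitrarily small loss in borderline cases. Matching lower bounds show that no deterministic grid does better, even for a smooth test function, and that the known orders for uniform grids are sharp. Finally, a scheme which applies the drift at Poisson times breaks this barrier and reaches the order $\alpha-1$ when $p,q>3$, up to a logarithm for Brownian noise.
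\end{abstract}

\section{Introduction}
Let $T>0$, $x\in\R^d$ and $\alpha\in(1,2]$. This article deals with the accuracy of time discretizations of the SDE
\begin{equation}\label{sde}
\d X_t=b(t,X_t)\d t+\d Z_t,\qquad X_0=x,\qquad t\in[0,T].
\end{equation}
Here $Z$ is a symmetric non-degenerate $\alpha$-stable process in $\R^d$, possibly cylindrical, and $b$ is a Borel function in $L^q-L^p:=L^q([0,T],L^p(\R^d))$, with $p,q\in(1,\infty]$. Set
\[
\gamma:=\alpha-1-\frac dp-\frac\alpha q,\qquad \beta:=\frac{\alpha-1}\alpha .
\]
Our standing assumption allows the gap to criticality $\gamma$ to vanish:
\begin{equation}\label{H}\tag{H}
\text{either }\gamma>0,\qquad\text{or }\gamma=0,\ p<\infty\text{ and }\lim_{M\to\infty}\|b\1_{|b|>M}\|_{L^q-L^p}=0 .
\end{equation}
The last condition is automatic if $q<\infty$ or if $b\in C([0,T],L^p)$, in particular if $b$ does not depend on time.

For $\alpha<2$ and $\gamma>0$, Fitoussi, Jourdain and Menozzi \cite{FJM} proved that the density of the Euler scheme with $n$ equal steps converges pointwise with order $\gamma/\alpha$. This order degenerates at criticality. We show that the degeneracy is real, but that it is caused only by the last few steps. Redistributing the $n$ steps raises the order to $\beta$, in the same pointwise sense, when $p\ge2$. This restriction is void for $d\ge2$, and we also find the exact order when $d=1$ and $p<2$. We then prove that $\beta$ is a barrier for the Euler scheme on every deterministic grid, and we pass this barrier with another randomization of time.

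\subsection{Definition of the schemes}
Fix $B>0$ and write $[v]_M:=\min(1,M/|v|)\,v$ for $v\in\R^d$. Let $\pi=\{0=t_0<\dots<t_n=T\}$ be a grid with steps $h_k=t_{k+1}-t_k$. Let the $U_k$ be uniform on $[t_k,t_{k+1})$, independent, and independent of $Z$. The \emph{Euler scheme} starts from $x$ and is given by
\begin{equation}\label{euler}
X^\pi_{t_{k+1}}=X^\pi_{t_k}+Z_{t_{k+1}}-Z_{t_k}+h_k\,b^\pi(U_k,X^\pi_{t_k}),
\end{equation}
where $b^\pi(s,y):=\1_{k\ge1}[b(s,y)]_{Bh_k^{-\beta}}$ for $s\in[t_k,t_{k+1})$. On a uniform grid this is the second scheme of \cite{FJM}, also used in \cite{JM26}. For $\kappa\ge1$ we consider the grids
\begin{equation}\label{grid}
\pi^\kappa_n:\qquad t_k=T\big(1-(1-k/n)^\kappa\big),\qquad 0\le k\le n .
\end{equation}
The uniform grid corresponds to $\kappa=1$.

For the \emph{Poisson scheme}, let $\ell_s=\eta\,(s\wedge(T-s))^{1-1/\kappa}$, with $\eta$ chosen so that $\int_0^T\ell_s^{-1}\d s=n$. Let $(S_i)$ be the points of a Poisson process with intensity $\ell_s^{-1}\d s$, and let the $\zeta_i$ be uniform on the unit ball. All these variables are independent, and independent of $Z$. We set
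\begin{equation}\label{poisson}
\hat X_t=x+Z_t+\sum_{S_i\le t}\big(V_i+|V_i|\zeta_i\big),\qquad V_i=\ell_{S_i}\,\hat b(S_i,\hat X_{S_i-}),\qquad \hat b(s,y)=[b(s,y)]_{B\ell_s^{-\beta}} .
\end{equation}
On average this scheme uses $n$ values of $b$ and $n+1$ increments of $Z$. The centered terms $|V_i|\zeta_i$ prevent the displacements from concentrating mass.

We denote by $\Gamma$, $\Gamma^\pi$ and $\hat\Gamma^n$ the densities of $X_T$, $X^\pi_T$ and $\hat X_T$.

\subsection{Well-posedness - state of the art}
For $\gamma>0$, well-posedness is due to Krylov and R\"ockner \cite{KR} in the Brownian case. For stable noises we refer to Jin \cite{Jin} and to \cite{FJM}. Critical time-dependent drifts were treated by R\"ockner and Zhao \cite{RZ} for $\alpha=2$. For isotropic noise with $\alpha<2$ and $d\ge2$, Kinzebulatov and Yue \cite{KY} treat the larger Morrey classes. Theorem \ref{thm-wp} below is therefore known in most cases. We include a short proof which covers our whole setting and gives the density bound that we need.

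\subsection{Euler scheme - state of the art}
The following results concern uniform grids. For Brownian noise and bounded drift, Bencheikh and Jourdain \cite{BJ} obtained the order $1/2$ in total variation. For $\gamma>0$, the pointwise order $\gamma/\alpha$ on the densities was obtained in \cite{JM24} for $\alpha=2$ and in \cite{FJM} for $\alpha<2$. In the Brownian case, L\^e and Ling \cite{LL} proved the strong order $1/2$, up to a logarithm, for a semi-discrete scheme. The question of how to bring the weak order above $1/2$ is raised in \cite[Section 1.3]{FJM}.

Better orders than $\gamma/\alpha$ have since been found in weaker norms. Hao, L\^e and Ling \cite{HLL} reach $1/2$ in Lebesgue norms for $\alpha=2$, $q=\infty$ and $\gamma>0$, in a kinetic setting. The closest result to ours is that of Jourdain and Menozzi \cite{JM26}. For isotropic noise, $\gamma>0$ and $p\ge2$, they prove the order $\beta-1/q$ in $L^r$, for those $r\in[p',p]$ which satisfy $d/r'+\alpha/q\le\alpha-1$. They also suggest that the pointwise order $\gamma/\alpha$ is the best that Duhamel expansions can give. For general non-degenerate noises and bounded or distributional drifts, see Hao and Wu \cite{HW}. We are not aware of weak lower bounds for these classes of drifts, nor of rates at criticality.

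Several of our tools come from earlier work. Inserting the density of the scheme in the Duhamel formula of the SDE, and bounding the truncation error by a power of $|b|$, is the strategy of \cite{BJ,JM24,FJM,JM26}. The grids \eqref{grid} are classical for irregular terminal data \cite{Gei,GM}. Our treatment of criticality is an elementary form of the real interpolation argument used by Meyer and by Yamazaki \cite{Yam} for the Navier--Stokes equations. The lower bounds use pairs of drifts which the scheme cannot tell apart, as is usual in information-based complexity \cite{Nov}. One of these pairs exploits the stochastic Stokes drift of Jansons and Lythe \cite{JL}. Applying the drift at Poisson times was proposed by Zhang \cite{Zha}, see also \cite{ZZ}, in schemes where the noise is replaced by a compound Poisson process as well.

\subsection{Driving noise and density bounds}
We assume that $\E[e^{i\xi\cdot Z_t}]=e^{-t\psi(\xi)}$, where
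\[
\psi(\xi)=\int_{\mathbb S^{d-1}}|\xi\cdot\vartheta|^\alpha\,\Sigma(\mathrm d\vartheta)>0\qquad\text{for }\xi\ne0
\]
and $\Sigma$ is a finite symmetric measure. We write $\pp_t$ for the density of $Z_t$ and $P_tf=\pp_t*f$. For the weighted pointwise bounds only, we add the assumption of \cite{FJM}:
\begin{equation}\label{S}\tag{S}
\text{if $\alpha<2$, then $\Sigma$ has a density on $\mathbb S^{d-1}$ which is bounded above and away from }0.
\end{equation}
Set $\bar p_\alpha(t,y):=t^{-d/\alpha}(1+t^{-1/\alpha}|y|)^{-d-\alpha}$. Under \eqref{S},
\begin{equation}\label{pointwise-noise}
|\partial_t^i\nabla^j\pp_t(y)|\le Ct^{-i-j/\alpha}\,\bar p_\alpha(t,y),\qquad i\le1,\ j\le2,
\end{equation}
and, if $\alpha<2$, $\pp_t$ and $\bar p_\alpha(t,\cdot)$ are comparable from both sides. See \cite[Section 1.4 and Lemma 1]{FJM}; the Gaussian case is immediate.

\subsection{Main results}
Call a weak solution of \eqref{sde} \emph{admissible} if its time marginals have, for a.e.\ time, a density which belongs to $L^{q'}-L^m$. Here $m=p'$ if $\gamma>0$, as in \cite{FJM}, and $m$ is some exponent larger than $p'$ if $\gamma=0$.

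\begin{theorem}[Weak well-posedness]\label{thm-wp}
Under \eqref{H}, equation \eqref{sde} has an admissible weak solution, and this solution is unique in law.
\end{theorem}

For $r\in[1,\infty]$ and $\kappa\ge1$, define
\[
\gamma_r:=\gamma+\frac d{p\vee r},\qquad \theta_*:=\min\Big\{\beta,\ \beta(p-1),\ \frac{\kappa\gamma_r}\alpha\Big\}.
\]
Under \eqref{H} we have $\gamma_r>0$, except when $\gamma=0$ and $r=\infty$.

\begin{theorem}[Convergence rate for the Euler scheme]\label{thm-euler}
Assume \eqref{H} and $\gamma_r>0$, and let $\pi=\pi_n^\kappa$. The constants below do not depend on $n$, $x$, $y$.
\begin{itemize}
\item[(i)] If $\gamma>0$, then
\begin{equation}\label{main-Lr}
\|\Gamma^\pi-\Gamma\|_{L^r}\le Cn^{-\theta_*}.
\end{equation}
If moreover $r=\infty$ and \eqref{S} holds, then
\begin{equation}\label{main-pt}
|\Gamma^\pi(y)-\Gamma(y)|\le Cn^{-\theta_*}\,\bar p_\alpha(T,y-x),\qquad y\in\R^d.
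\end{equation}
The constant $C$ depends on $b$ only through an upper bound for $\|b\|_{L^q-L^p}$.
\item[(ii)] If $\gamma=0$, then \eqref{main-Lr} holds with any $\theta<\theta_*$ in place of $\theta_*$. It holds with $\theta_*$ itself if $\alpha<2<p$ and $r<p$.
\item[(iii)] For every $\kappa\ge1$, including the uniform grid,
\[
\sup_{\phi\ 1\text{-Lipschitz}}|\E\phi(X^\pi_T)-\E\phi(X_T)|\le Cn^{-\theta}.
\]
Here $\theta=\beta\min(1,p-1)$ if $\gamma>0$ or $\alpha<2<p$, and $\theta$ is any smaller number otherwise.
\end{itemize}
\end{theorem}

In particular, if $\gamma>0$, $p\ge2$ and $\kappa\ge(\alpha-1)/\gamma$, then \eqref{main-pt} reads
\[
|\Gamma^\pi(y)-\Gamma(y)|\le Cn^{-\frac{\alpha-1}\alpha}\,\bar p_\alpha(T,y-x).
\]
For $\kappa=1$ we recover the order $\gamma/\alpha$ of \cite{FJM} when $r=\infty$, and the order $\beta-1/q$ of \cite{JM26} when $r\le p$ and $p\ge2$. The next theorem shows that none of these orders can be improved.

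\begin{theorem}[Optimality]\label{thm-lower}
Consider either of the following situations.
\begin{itemize}
\item[(i)] For each $n$, $\pi_n$ is an arbitrary deterministic grid with $n$ steps, and $\phi\ne0$ is a real Schwartz function. Set
\[
\mathcal E_n(b)=|\E\phi(X^{\pi_n}_T)-\E\phi(X_T)|,\qquad\|b\|=\|b\|_{L^\infty-L^1}+\|b\|_{L^\infty-L^\infty},\qquad\theta=\beta.
\]
\item[(ii)] The exponents $p,q$ are as in \eqref{H}, $\gamma_r>0$ and $\pi_n=\pi^\kappa_n$. Set
\[
\mathcal E_n(b)=\|\Gamma^{\pi_n}-\Gamma\|_{L^r},\qquad\|b\|=\|b\|_{L^q-L^p},\qquad\theta=\theta_*.
\]
\end{itemize}
Then
\[
\liminf_{n\to\infty}\ n^\theta\sup\{\mathcal E_n(b):\ b\text{ bounded},\ \|b\|\le1\}>0 .
\]
Moreover, for every positive sequence $\eps_n\to0$ there is a single drift $b$, satisfying \eqref{H} and $\|b\|\le1$, such that $\mathcal E_n(b)\ge\eps_nn^{-\theta}$ for infinitely many $n$.
\end{theorem}

For $\gamma>0$, the worst $L^r$ error on the unit ball of $L^q-L^p$ is thus of exact order $n^{-\theta_*}$. In the Brownian case, the weak order of the Euler scheme cannot be brought above $1/2$. The Poisson scheme does better.

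\begin{theorem}[Convergence rate for the Poisson scheme]\label{thm-poisson}
Assume \eqref{H} and $\gamma_r>0$. Let $\theta>0$ and $\kappa\ge1$ satisfy
\begin{equation}\label{cond-poisson}
\theta<\beta\min\{\alpha,\,p-1,\,q-1\},\qquad \alpha\theta<\kappa(\gamma_r+\theta\gamma).
\end{equation}
Then $\|\hat\Gamma^n-\Gamma\|_{L^r}\le Cn^{-\theta}$. If moreover $r=\infty$ and \eqref{S} holds, then for a.e.\ $y$,
\[
|\hat\Gamma^n(y)-\Gamma(y)|\le Cn^{-\theta}\,\bar p_\alpha(T,y-x).
\]
When $p,q>3$, the first condition in \eqref{cond-poisson} may be replaced by $\theta=\alpha-1$, at the cost of a factor $\ln(1+n)$ if $\alpha=2$.
\end{theorem}

The second condition in \eqref{cond-poisson} holds for large $\kappa$, and \eqref{H} forces $q>2$. The Poisson scheme therefore beats the order $\beta$ whenever $p>2$.

Let us indicate what is not proved here. We do not know whether the small losses in Theorem \ref{thm-euler}(ii) and (iii) can be removed, and we do not claim that Theorem \ref{thm-poisson} is optimal. The drifts in Theorem \ref{thm-lower} depend on time. For $\kappa>1$, the schemes are tuned to the observation time $T$.

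\subsection{Notations}
The conjugate exponent of $m$ is $m'$, and $f_t$ stands for $f(t,\cdot)$. We write $A\lesssim A'$ if $A\le CA'$ with $C$ independent of $n$ and of the running time and space variables, and $A\asymp A'$ if the reverse bound also holds. We set
\[
D:=\frac d\alpha,\qquad\nu:=\frac d{\alpha p},\qquad\bb(t):=\|b_t\|_{L^p}.
\]
Under \eqref{H} we have $\gamma/\alpha=\beta-\nu-1/q$, $\nu<D$ and $1/q<\beta\le1/2$. The equation and both schemes are invariant under translations and under the stable scaling, so we take $x=0$ and $T=1$ unless stated otherwise.

Section \ref{sec-upper} contains the proofs of Theorems \ref{thm-euler} and \ref{thm-poisson}, and Section \ref{sec-lower} that of Theorem \ref{thm-lower}. Theorem \ref{thm-wp} is proved in Section \ref{sec-wp}, using only the technical lemmas. These are proved in Appendix \ref{app}.

\section{Proof of the convergence rates (Theorems \ref{thm-euler} and \ref{thm-poisson})}\label{sec-upper}
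\subsection{Technical tools}
We index norms by a number $a\in[0,D]$, the Lebesgue exponent being $D/a$. The symbol $\|f\|_{(a)}$ denotes one of the two families
\[
\|f\|_{L^1}\vee\|f\|_{L^{D/a}}\qquad\text{or, under \eqref{S},}\qquad\sup_{j\in\mathbb Z^d}\,(1+|j|)^{d+\alpha}\|f\|_{L^{D/a}(j+[0,1)^d)} .
\]
The first family gives the $L^r$ bounds, and the second one, with $a=0$, gives the pointwise bounds. The proofs are the same for both. These norms are monotone in $|f|$ and non-increasing in $a$. H\"older's inequality gives
\begin{equation}\label{holder}
\big\||b_t|^\lambda f\big\|_{(a+\lambda\nu)}\le\bb(t)^\lambda\|f\|_{(a)},\qquad\lambda\ge0,\quad a+\lambda\nu\le D .
\end{equation}
Define
\[
G(y):=\sup\big\{|\partial_u^i\nabla^j\pp_u(y-v)|:\ i\le1,\ j\le2,\ \tfrac12\le u\le2,\ |v|\le B+2\big\},
\]
together with $G_u(y):=u^{-D}G(u^{-1/\alpha}y)$ and $k_u:=u^{-1/\alpha}G_u$. By scaling, for $i\le1$ and $j\le2$,
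\begin{equation}\label{envelope}
|\partial_t^i\nabla^j\pp_t(y-v)|\le u^{-i-j/\alpha}G_u(y)\qquad\text{if }\ u/2\le t\le2u\ \text{ and }\ |v|\le(B+2)u^{1/\alpha}.
\end{equation}

\begin{lemma}[Estimates on the stable kernel]\label{lem-noise}
The density $\pp_t$ is positive. For $a,c\in[0,D]$ and $u>0$ in a bounded set,
\[
\|G_u\|_{(a)}\lesssim u^{a-D},\qquad\|k_u*f\|_{(c)}\lesssim u^{-\frac1\alpha-(a-c)_+}\|f\|_{(a)} .
\]
\end{lemma}

A \emph{dominating kernel} is a measurable family of functions $K_{s,t}\ge k_{t-s}$, $0\le s<t\le1$, such that
\begin{equation}\label{kernel}
\|K_{s,t}*f\|_{(c)}\lesssim(t-s)^{-\frac1\alpha-(a-c)_+}\|f\|_{(a)}\qquad\text{for all }a,c\in[0,D].
\end{equation}
Given such a kernel, we define, on non-negative functions of time and space,
\[
(\cK f)_t:=\int_0^tK_{s,t}*(|b_s|f_s)\d s,\qquad\cS:=\sum_{N\ge1}\cK^N,\qquad H_t:=G_t+(\cS G_\cdot)_t .
\]
Then $\cS=\cK+\cS\cK$ and $(\cS f)_t=\int_0^t\cR_{s,t}(|b_s|f_s)\d s$, where
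\begin{equation}\label{resolvent}
\cR_{s,t}g:=K_{s,t}*g+\sum_{N\ge1}\int_{s<v_1<\dots<v_N<t}K_{v_N,t}*\Big(|b_{v_N}|\cdots K_{v_1,v_2}*\big(|b_{v_1}|\,K_{s,v_1}*g\big)\Big)\d v .
\end{equation}

\begin{lemma}[Iterated convolutions with the drift]\label{lem-res}
Assume \eqref{H} and let $a,c\in[0,D]$. If $\gamma=0$, assume also that $0<a<D$ and $c>0$. Then:
\begin{itemize}
\item[(i)] $\|\cR_{s,t}g\|_{(c)}\lesssim(t-s)^{-\frac1\alpha-(a-c)_+}\|g\|_{(a)}$;
\item[(ii)] $\|H_t\|_{(a)}\lesssim t^{a-D}$;
\item[(iii)] if $f,g\ge0$, $f\le g+\cK f$ a.e.\ and $\int_0^1\|b_tf_t\|_{(a)}\d t<\infty$, then $(\cK f)_t\le(\cS g)_t$ for all $t$.
\end{itemize}
The constants depend on $b$ only through an upper bound for $\|b\|_{L^q-L^p}$ and, if $\gamma=0$, through a number $M$ such that $\|(|b|-M)_+\|_{L^q-L^p}$ lies below a threshold which does not depend on $b$.
\end{lemma}

By (ii), the integrability condition in (iii) holds for $a$ close to $D$ whenever $f\lesssim H$.

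Put $\delta_s:=s\wedge(1-s)$. For $\delta=2^{-j}$, $j\ge1$, we call $(\delta/2,\delta]$ the \emph{left layer} and $(1-\delta,1-\delta/2]$ the \emph{right layer} of size $\delta$. The layers form a partition of $(0,1)$. From now on $c:=D/r$, with $\gamma_r>0$. We take $\eps=0$ if $\gamma>0$, and $\eps>0$ small if $\gamma=0$. For a layer $J$ and $\lambda\ge0$, let
\[
\sigma_J(\lambda):=\begin{cases}\frac{1+\gamma}\alpha-\eps&\text{if $J$ is a left layer},\\[2pt]
\frac\gamma\alpha+\min\{c-\eps,(1+\lambda)\nu\}&\text{if $J$ is a right layer}.\end{cases}
\]
In all cases $\sigma_J(\lambda)\ge\gamma_r/\alpha-\eps$.

\begin{lemma}[Contribution of one layer]\label{lem-layer}
Let $0\le\lambda\le(p\wedge q)-1$, with $\lambda<p-1$ if $\gamma=0$. The following bounds hold uniformly over the layers $J$, where $\delta$ is the size of $J$.
\begin{itemize}
\item[(a)] $\big\|\cS\big(\1_J(\delta^\beta|b|)^\lambda H\big)_1\big\|_{(c)}\lesssim\delta^{\sigma_J(\lambda)+\lambda\gamma/\alpha}$.
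\item[(b)] Let $\mu\ge0$ satisfy $\mu\le\lambda\le1+\mu$, let $w\ge0$ be a function on $(0,1)$, and set
\[
F_t:=\int_J\1_{0<t-s\le\delta_s/2}\;w\Big(\frac{t-s}\delta\Big)K_{s,t}*\big(|b_s|(\delta^\beta|b_s|)^\mu H_s\big)\d s .
\]
With $m$ defined by $\frac1{m'}=\big(\frac{2+\mu}q-1\big)_+$, we have
\[
\|(\cS F)_1\|_{(c)}\lesssim\delta^{\sigma_J(\lambda)+(1+\mu)\gamma/\alpha}\,\big\|u\mapsto w(u)u^{-\frac1\alpha-(1+\mu-\lambda)\nu}\big\|_{L^m(0,1)} .
\]
\end{itemize}
\end{lemma}

We show in Section \ref{sec-wp} that, for every dominating kernel, the density $\rho_t$ of $X_t$ satisfies
\begin{equation}\label{duhamel}
\rho_t=\pp_t-\int_0^t\nabla\pp_{t-s}*(b_s\rho_s)\d s,\qquad\rho_t\le H_t,\qquad0<t\le1,
\end{equation}
where the convolution includes the scalar product. Given a function $0\le\tilde\rho\le H$, define the error and the residual by
\[
e:=\tilde\rho-\rho,\qquad R_t:=\tilde\rho_t-\pp_t+\int_0^t\nabla\pp_{t-s}*(b_s\tilde\rho_s)\d s .
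\]
Then $|e|\le|R|+\cK|e|$, and Lemma \ref{lem-res}(iii) yields
\begin{equation}\label{stability}
\cK|e|\le\cS|R|,\qquad|e_1|\le|R_1|+(\cS|R|)_1 .
\end{equation}

\subsection{Proof of the error bounds (i) and (ii) of Theorem \ref{thm-euler}}\label{sec-euler}
We treat any grid such that
\begin{equation}\label{gridcond}
h_0\ge h_1\ge\dots\ge h_{n-1},\qquad h_k\le\eta(1-t_k)^{1-1/\kappa},
\end{equation}
and we bound the error by $C\eta^\theta$, where $\theta>0$ is the announced order. The grid $\pi_n^\kappa$ satisfies \eqref{gridcond} with $\eta=\kappa/n$.

For $s\in[t_k,t_{k+1})$, write $\tau_s=t_k$ and $h(s)=h_k$, and set $\tau_1=1$. In this subsection and the next, $\ell_s:=\eta(1-s)^{1-1/\kappa}$. We claim that
\begin{equation}\label{mesh}
h(s)\wedge(1-s)\le2\ell_s .
\end{equation}
If $h(s)\le1-s$, then $1-\tau_s\le2(1-s)$ and so $h(s)\le2\ell_s$. Otherwise $1-\tau_s\le2h(s)$, so that $(1-s)^{1/\kappa}\le(1-\tau_s)^{1/\kappa}\le2\eta$, which means $1-s\le2\ell_s$.

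\paragraph{Step 1: Duhamel representation.}
Let $\tilde\rho_t$ be the density of $X^\pi_{\tau_t}$ for $t\ge t_1$, and let $\tilde\rho_t=0$ for $t<t_1$. Consider the quantities $\E[\pp_{\tau_t-t_k}(y-X^\pi_{t_k})]$ for $t_k\le\tau_t$, the last one being understood as $\tilde\rho_t(y)$. By the semigroup property, the difference of two consecutive ones is
\[
\E\big[\pp_{\tau_t-t_k}\big(y-X^\pi_{t_k}-h_kb^\pi(U_k,X^\pi_{t_k})\big)-\pp_{\tau_t-t_k}(y-X^\pi_{t_k})\big].
\]
Summing over $k$ gives, for $t\ge t_1$,
\begin{equation}\label{duhamel-euler}
\tilde\rho_t(y)=\pp_{\tau_t}(y)-\int_0^{\tau_t}\!\!\int\tilde\rho_s(z)\,b^\pi_s(z)\cdot\int_0^1\nabla\pp_{\tau_t-\tau_s}\big(y-z-vh(s)b^\pi_s(z)\big)\d v\d z\d s .
\end{equation}
The steps are non-increasing, so $\tau_t\ge t/2$ for $t\ge t_1$, and $\tau_t-\tau_s\ge h(s)\vee\frac{t-s}2$ for $s<\tau_t$. Hence
\[
K_{s,t}:=k_{t-s}+\1_{s<\tau_t}k_{\tau_t-\tau_s}
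\]
is a dominating kernel, with a constant independent of the grid. Since $h(s)|b^\pi_s|\le Bh(s)^{1/\alpha}$, \eqref{envelope} gives $\tilde\rho_t\le G_t+(\cK\tilde\rho)_t$. For a fixed grid $\tilde\rho$ is bounded in $L^1\cap L^\infty$, so Lemma \ref{lem-res}(iii) gives $\tilde\rho\le H$.

\paragraph{Step 2: the residual.}
By \eqref{duhamel-euler},
\[
R_t(y)=\1_{t\ge t_1}\pp_{\tau_t}(y)-\pp_t(y)+\int_0^t\!\int\tilde\rho_s(z)\,Q\d z\d s,
\]
where
\[
Q=b_s(z)\cdot\nabla\pp_{t-s}(y-z)-\1_{s<\tau_t}\,b_s^\pi(z)\cdot\int_0^1\nabla\pp_{\tau_t-\tau_s}\big(y-z-vh(s)b^\pi_s(z)\big)\d v .
\]
The first difference in $R_t$ vanishes at $t=1$. By \eqref{envelope} and $h_0\le\eta$, it is $\lesssim(1\wedge\eta/t)G_t(y)$ in absolute value.

We always have $|Q|\le|b_s(z)|K_{s,t}(y-z)$. Suppose now that $s\ge t_1$ and $t-s>4\ell_s$. By \eqref{mesh}, $h(s)\le2\ell_s<(t-s)/2$. Thus $s<\tau_t$, and $\tau_t-\tau_s$ differs from $t-s$ by at most $h(s)$. Set $\omega_s:=1\wedge(\ell_s^\beta|b_s|)$. Then
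\[
|b_s-b_s^\pi|\lesssim|b_s|\omega_s,\qquad h(s)|b^\pi_s|(\tau_t-\tau_s)^{-1/\alpha}\le h(s)^\beta|b^\pi_s|\lesssim\omega_s .
\]
In the first term of $Q$, we replace $b$ by $b^\pi$, then $t-s$ by $\tau_t-\tau_s$, and finally we insert the shift. Using \eqref{envelope} each time, we find that in all cases with $s\ge t_1$,
\[
|Q|\lesssim|b_s(z)|\,K_{s,t}(y-z)\Big(\omega_s(z)+1\wedge\frac{\ell_s}{t-s}\Big).
\]
Let $\rr_s:=\ell_s/\delta_s$ be the relative step size. We have $1\wedge\frac\eta t\lesssim1\wedge\rr_t$, and $1\wedge\frac{\ell_s}{t-s}\lesssim1\wedge\rr_s$ when $t-s>\delta_s/2$. Therefore
\[
|R|\lesssim\1_{t<1}(1\wedge\rr)H+\cK\big((1\wedge\rr)H+\omega H\big)+F,
\]
where
\[
F_t:=\int_0^t\1_{t-s\le\delta_s/2}\Big(1\wedge\frac{\ell_s}{t-s}\Big)K_{s,t}*(|b_s|H_s)\d s .
\]
Since $F_1=0$ and $\cK+\cS\cK=\cS$, we obtain
\begin{equation}\label{split}
|R_1|+(\cS|R|)_1\lesssim\cS\big((1\wedge\rr)H\big)_1+\cS(\omega H)_1+(\cS F)_1=:\Delta_1+\Delta_2+\Delta_3 .
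\end{equation}

\paragraph{Step 3: summation over the layers.}
On a layer $J$ of size $\delta$ we have $\rr_s\asymp\rr_J$, where $\rr_J:=\eta/\delta$ for left layers and $\rr_J:=\eta\delta^{-1/\kappa}$ for right layers. Take $\lambda:=\theta/\beta\le1$, which is allowed in Lemma \ref{lem-layer}. We need the inequalities
\begin{equation}\label{exponents}
\sigma_J>\theta\ \text{ on left layers},\qquad\sigma_J(0)\ge\frac\theta\kappa\ \text{ and }\ \sigma_J(\lambda)+\frac{\lambda\gamma}\alpha>\frac\theta\kappa\ \text{ on right layers}.
\end{equation}
If $\gamma>0$, they follow from $\theta\le\beta\le1/\alpha$ and $\theta\le\kappa\gamma_r/\alpha$. If $\gamma=0$ and $\theta<\theta_*$, they hold for small $\eps$. Finally, let $\gamma=0$, $\theta=\theta_*$, $\alpha<2<p$ and $r<p$. Then $\theta<1/\alpha$ and $c>\nu$. For small $\eps$, right layers satisfy $\sigma_J(\lambda)>\sigma_J(0)=\nu=\gamma_r/\alpha$, and \eqref{exponents} holds again.

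For $\Delta_1$, Lemma \ref{lem-layer}(a) with exponent $0$ and \eqref{exponents} give
\[
\|\Delta_1\|_{(c)}\lesssim\sum_J(1\wedge\rr_J)\delta^{\sigma_J(0)}\le\eta^\theta\sum_J(1\wedge\rr_J)\rr_J^{-\theta}\lesssim\eta^\theta .
\]
The last sum is bounded because $0<\theta<1$ and the $\rr_J$ form two geometric sequences.

For $\Delta_2$, we use Lemma \ref{lem-layer}(a) and the bound $\omega\le(\ell^\beta|b|)^\lambda\lesssim\rr_J^\theta(\delta^\beta|b|)^\lambda$ on $J$.

For $\Delta_3$, we use Lemma \ref{lem-layer}(b) with $\mu=0$ and $w(u)=1\wedge(\rr_J/u)$. Here $m=1$, since $q>2$. As $\beta-(1-\lambda)\nu\ge\lambda\beta=\theta$, the norm in (b) is at most
\[
\int_0^\infty\Big(1\wedge\frac{\rr_J}u\Big)u^{\theta-1}\d u\lesssim\rr_J^\theta .
\]
By the strict inequalities in \eqref{exponents},
\[
\|\Delta_2\|_{(c)}+\|\Delta_3\|_{(c)}\lesssim\sum_J\rr_J^\theta\,\delta^{\sigma_J(\lambda)+\lambda\gamma/\alpha}\lesssim\eta^\theta .
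\]
With \eqref{stability} and \eqref{split}, this gives $\|e_1\|_{(c)}\lesssim\eta^\theta$. When $\gamma>0$, the integral in \eqref{duhamel} converges uniformly in space, so both densities are continuous and \eqref{main-pt} holds at every $y$. This proves (i) and (ii).

\begin{remark}
For $\alpha=2$, the weight in \eqref{main-pt} can be taken Gaussian. Indeed, $G$ is then dominated by a multiple of a centered Gaussian density with some covariance $vI_d$. Multiply all functions at time $t$ by $\exp(\xi\cdot y-v(t+\tau_t)|\xi|^2/2)$. This turns $G_t$ and $K_{s,t}$ into functions dominated by translates of their Gaussian majorants. These satisfy the same bounds in the first family of norms, uniformly in $\xi$, and Step 3 uses nothing else about $G$ and $K$. Hence $|e_1(y)|\lesssim n^{-\theta_*}\inf_\xi e^{v|\xi|^2-\xi\cdot y}=n^{-\theta_*}e^{-|y|^2/(4v)}$.
\end{remark}

\subsection{Proof of the error bound (iii) of Theorem \ref{thm-euler}}
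This time we scale so that $T=1/2$, and we extend $b$ by $0$ on $(1/2,1]$. Let $\eta=2h_0\lesssim1/n$. Extend the grid to $[0,1]$ by equal steps, so small that \eqref{gridcond} holds with an exponent $\tilde\kappa\ge(\alpha-1)/\gamma_1$ in place of $\kappa$. Section \ref{sec-euler} applies with $r=1$ and with the order $\theta$ of (iii). Since $\|K_{s,1}\|_{L^1}\ge1$, it gives
\begin{equation}\label{integrated}
\int_0^{1/2}\!\!\int|b_s|\big(|e_s|+\omega_sH_s\big)\d z\d s\le\|(\cK|e|)_1\|_{L^1}+\|\Delta_2\|_{L^1}\lesssim\eta^\theta .
\end{equation}
Both laws have a first moment, so it suffices to consider $\phi\in C_c^\infty$ with $|\nabla\phi|\le1$. Then $|\nabla P_u\phi|\le1$, $|\nabla^2P_u\phi|\lesssim u^{-1/\alpha}$ and $|\partial_u\nabla P_u\phi|\lesssim u^{-1}$. By \eqref{duhamel} and \eqref{duhamel-euler}, the weak error equals
\[
\int_0^T\!\!\int\Big(\tilde\rho_s(z)b_s^\pi(z)\cdot\int_0^1\nabla P_{T-\tau_s}\phi\big(z+vh(s)b_s^\pi(z)\big)\d v-\rho_s(z)b_s(z)\cdot\nabla P_{T-s}\phi(z)\Big)\d z\d s .
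\]
We replace $\rho$ by $\tilde\rho$ and make the three replacements of Step 2. This bounds the error by a constant times
\[
\int_0^T\!\!\int|b_s|\Big(|e_s|+\omega_sH_s+\Big(\frac\eta{T-s}\Big)^\beta H_s\Big)\d z\d s .
\]
The first two terms are controlled by \eqref{integrated}. By Lemma \ref{lem-res}(ii), the third is $\lesssim\eta^\beta\int_0^T\bb(s)s^{-\nu}(T-s)^{-\beta}\d s$. This integral is finite because $\nu\le\beta<1/q'$. The proof of Theorem \ref{thm-euler} is complete.

\subsection{Proof of the error bounds of Theorem \ref{thm-poisson}}
Here $\ell_s=\eta\delta_s^{1-1/\kappa}$ with $\eta\asymp1/n$. On every layer, $\ell_s/\delta_s\asymp\rr_J:=\eta\delta^{-1/\kappa}$. It\^o's formula shows that $\hat X_t$ has a density $\tilde\rho_t$, and that
\begin{equation}\label{duhamel-poisson}
\tilde\rho_t(y)=\pp_t(y)+\int_0^t\!\int\frac{\tilde\rho_s(z)}{\ell_s}\Big(\E\big[\pp_{t-s}(y-z-v-|v|\zeta_1)\big]-\pp_{t-s}(y-z)\Big)\Big|_{v=\ell_s\hat b_s(z)}\d z\d s .
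\end{equation}
Fix $C_0\ge1$, independent of $n$, such that $2|v|^\alpha\le C_0$ for all the vectors $v$ which occur. Let $\hat k_u$ be the sum of the $k_{2^ju}$ over all $j\ge0$ with $2^ju\le C_0$. We claim that, for $u\le1$,
\begin{equation}\label{kick}
\big|\E[\pp_u(y-v-|v|\zeta_1)]-\pp_u(y)+v\cdot\nabla\pp_u(y)\big|\lesssim|v|\big(1\wedge|v|u^{-1/\alpha}\big)\hat k_u(y).
\end{equation}
If $|v|\le u^{1/\alpha}$, this follows from Taylor's formula, $\E\zeta_1=0$ and \eqref{envelope}. Otherwise, the last two terms on the left are each at most $|v|k_u(y)$. For the first term, pick $\tilde u=2^ju\in[|v|^\alpha,2|v|^\alpha)$. By positivity and scaling, $\pp_{2\tilde u-u}\gtrsim|v|^{-d}$ on the ball of radius $2|v|$. Hence
\[
\E[\pp_u(y-v-|v|\zeta_1)]\lesssim|v|^{-d}\,\P(|Z_u-y|\le2|v|)\lesssim\pp_{2\tilde u}(y)\le G_{\tilde u}(y)\lesssim|v|k_{\tilde u}(y),
\]
and \eqref{kick} follows.

Take $K_{s,t}=C\hat k_{t-s}$ with $C$ large. This is a dominating kernel by Lemma \ref{lem-noise}. By \eqref{duhamel-poisson} and \eqref{kick}, $\tilde\rho_t\le G_t+(\cK\tilde\rho)_t$, and this holds even with $\hat b$ in place of $b$ in $\cK$. For fixed $n$ we have $\hat b\in L^{q_0}-L^\infty$ for some $q_0>1/\beta$. Lemma \ref{lem-res}(iii), applied to $\hat b$ with the $L^1$ norm, and the bound $|\hat b|\le|b|$ therefore give $\tilde\rho\le H$.

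Let $\lambda=\theta/\beta$. From \eqref{kick} and $|b-\hat b|\lesssim|b|(\ell^\beta|b|)^\lambda$ we get
\[
|R_t|\lesssim\cK\big((\ell^\beta|b|)^\lambda H\big)_t+\int_0^tK_{s,t}*\Big(|b_s|H_s\Big(1\wedge\frac{\ell_s|b_s|}{(t-s)^{1/\alpha}}\Big)\Big)\d s .
\]
Since $\theta\le1$, for $s\in J$ and $u=(t-s)/\delta$ we have
\begin{equation}\label{kick2}
1\wedge\frac{\ell_s|b_s|}{(t-s)^{1/\alpha}}\lesssim\rr_J^\theta\,(\delta^\beta|b_s|)^\theta\,u^{-\theta/\alpha}.
\end{equation}
We insert this in \eqref{stability}, as in \eqref{split}. The first term of the residual is handled by Lemma \ref{lem-layer}(a) with exponent $\lambda$. The part $t-s>\delta_s/2$ of the second term is handled by Lemma \ref{lem-layer}(a) with exponent $\theta$.

For the part $t-s\le\delta_s/2$, note that $\lambda<\alpha$ is equivalent to $\lambda<1+\theta$. Choose $\tilde\lambda$ with $\lambda<\tilde\lambda<\min\{1+\theta,p-1,q-1\}$. We use Lemma \ref{lem-layer}(b) with exponent $\tilde\lambda$, with $\mu=\theta$ and with $w(u)=u^{-\theta/\alpha}$. Then $1/m'\le(1+\theta-\tilde\lambda)/q$, and the norm in (b) is finite because
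\[
\frac{1+\theta}\alpha+(1+\theta-\tilde\lambda)\nu+\frac1{m'}\le\frac{1+\theta}\alpha+(1+\theta-\tilde\lambda)\beta=1+\theta-\tilde\lambda\beta<1 .
\]
Altogether, by the second condition in \eqref{cond-poisson} and for small $\eps$,
\[
\|e_1\|_{(c)}\lesssim\sum_J\rr_J^\theta\,\delta^{(\gamma_r+\theta\gamma)/\alpha-\eps}\lesssim\eta^\theta .
\]

Finally, let $p,q>3$ and $\theta=\alpha-1$, so that $\lambda=\alpha<(p\wedge q)-1$. Only the part $t-s\le\delta_s/2$ needs a change. We bound the left side of \eqref{kick2} by $C(1+\delta^\beta|b_s|)w(u)$, where $w(u)=1\wedge\rr_Ju^{-1/\alpha}$. We then apply Lemma \ref{lem-layer}(b) with $\mu=0$ and exponent $1$, and with $\mu=1$ and exponent $2$. In both cases $m=1$. For $z>0$,
\begin{equation}\label{elem}
\int_0^1\big(1\wedge zu^{-1/\alpha}\big)u^{-1/\alpha}\d u\lesssim\begin{cases}z^{\alpha-1}&\text{if }\alpha<2,\\ z\ln(2+1/z)&\text{if }\alpha=2.\end{cases}
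\end{equation}
Taking $z=\rr_J\gtrsim1/n$ and summing as above completes the proof.

\section{Proof of the optimality of the rates (Theorem \ref{thm-lower})}\label{sec-lower}
\subsection{Reduction to indistinguishable drifts}
Let $\mathcal B_0$ be the space of bounded drifts with $\|b\|<\infty$ which vanish near time $1$. Let $\mathcal B$ be its closure for $\|\cdot\|$. The elements of $\mathcal B$ satisfy \eqref{H}. We shall prove that, for every $b_0\in\mathcal B_0$ and every $\delta>0$,
\begin{equation}\label{local-lower}
\liminf_{n\to\infty}\ n^\theta\sup\{\mathcal E_n(b_0+g):\ g\in\mathcal B_0,\ \|g\|\le\delta\}>0 .
\end{equation}
The case $b_0=0$ is the first assertion of the theorem.

The second assertion follows from Baire's theorem. The law of $X_1$ depends weakly continuously on $b\in\mathcal B$, by Section \ref{sec-exist}. The density of $X^{\pi_n}_1$ depends continuously on $b$ in $L^1$, by induction on the steps and dominated convergence along a.e.\ convergent subsequences; recall that the first step has no drift. Thus $\mathcal E_n$ is lower semicontinuous on $\mathcal B$. For each $n_0$, the set of $b$ such that $\mathcal E_n(b)>\eps_nn^{-\theta}$ for some $n\ge n_0$ is therefore open, and it is dense by \eqref{local-lower}. The intersection of these sets meets the unit ball.

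Fix $b_0$, and $a_0\in(0,1)$ such that $b_0=0$ on $[a_0,1]$. Constants may depend on $b_0$. Our perturbations $g$ vanish before a time $a\in(a_0,1)$ which does not depend on $n$. Write $X^g$ and $\rho^g$ for the solution with drift $b_0+g$ and for its density. On $[a,1]$, the function $\rho^0_t=P_{t-a_0}\rho^0_{a_0}$ is positive, bounded and uniformly continuous in time and space. By \eqref{duhamel},
\begin{equation}\label{response}
\E\phi(X^g_1)-\E\phi(X^0_1)=\int_a^1\!\int\rho^g_s\,g_s\cdot\nabla P_{1-s}\phi\d y\d s .
\end{equation}
Since $\rho^g$ is bounded on $[a,1]\times\R^d$, \eqref{duhamel} also gives
\begin{equation}\label{perturb}
\sup_{t\in[a,1]}\|\rho^g_t-\rho^0_t\|_{L^\infty}\lesssim\mathcal N(g):=\sup_t\int_0^t\big\|k_{t-s}*|g_s|\big\|_{L^\infty}\d s,\qquad\text{provided }\mathcal N(g)\le\tfrac12 .
\end{equation}

Call two perturbations \emph{indistinguishable} if they give the same law to $(b_0+g)^{\pi_n}(U_k,z)$ for all $k$ and $z$. The two schemes then have the same law. One of the two errors is thus at least half the distance between the two exact solutions. We construct three such pairs, one for each term in $\theta_*$. We use freely that $|\int\phi f|\le\|\phi\|_{L^{r'}}\|f\|_{L^r}$, and we denote by $\mathbf e$ the first basis vector.

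\subsection{Travelling waves: the order $\beta$}
Let $\phi$ and $\pi_n$ be as in (i). The derivative $\partial_1\phi$ is positive at some point. Concentrating a fixed function around that point, we find a real Schwartz function $\chi(y)=\int e^{i\zeta\cdot y}\check\chi(\zeta)\d\zeta$, with $\check\chi$ compactly supported, such that
\[
\int\rho^0_1\,\chi^2\,\partial_1\phi>0,\qquad\|\chi\|_{L^1}+\|\chi\|_{L^\infty}\le\delta .
\]
By continuity, $\Psi(s):=\int\rho^0_s\chi^2\,\partial_1P_{1-s}\phi$ is bounded below by a positive constant on some interval $[a,a']\subset(a_0,1)$.

Let $\Lambda=12\pi n/(a'-a)$, and define $N>0$ by $\psi(N\mathbf e)=\Lambda$. Then
\[
\epsilon:=N/\Lambda\asymp N^{1-\alpha}\asymp n^{-\beta}.
\]
Let $A$ be the union of those cells $[2\pi j/\Lambda,2\pi(j+1)/\Lambda)$ which lie in $[a,a']$ and in a single step of $\pi_n$. At most $n+2$ cells meeting $[a,a']$ are discarded, so $|A|\ge(a'-a)/2$. Set
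\[
g^\pm(s,y):=\1_A(s)\chi(y)\cos(Ny_1\pm\Lambda s)\,\mathbf e .
\]
Each step contains a whole number of periods, so $g^+$ and $g^-$ are indistinguishable.

Fix one sign and put $w(s)=\frac12\1_A(s)e^{\pm i\Lambda s}$. Let $\Phi_t$ and $\Phi^0_t$ be the characteristic functions of $X^{g^\pm}_t$ and $X^0_t$. It\^o's formula and the boundedness of the drift give, for $t\ge a$,
\begin{equation}\label{decay}
|\Phi_t(\xi)|\le e^{-t\psi(\xi)}+C|\xi|/\psi(\xi)\lesssim|\xi|^{1-\alpha}.
\end{equation}
With $\mathcal M\Phi(\xi):=\int\Phi(\xi+\zeta)\check\chi(\zeta)\d\zeta$, they also give
\begin{align}
\Phi_t(\xi)&=\Phi^0_t(\xi)+i\xi_1\int_a^te^{-(t-s)\psi(\xi)}Q_s(\xi)\d s,\label{fourier}\\
Q_s(\xi)&:=w(s)\mathcal M\Phi_s(\xi+N\mathbf e)+\overline{w(s)}\mathcal M\Phi_s(\xi-N\mathbf e).\notag
\end{align}
The following expansions, as $n\to\infty$, are uniform for times in $[a,1]$ and for $\xi$ in bounded sets. By \eqref{decay}, $Q_s(\xi)=O(\epsilon)$, and so $\Phi_s(\xi)=\Phi^0_s(\xi)+O(\epsilon)$. Using \eqref{decay} again,
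\[
Q_s(\xi+N\mathbf e)=\overline{w(s)}\mathcal M\Phi^0_s(\xi)+O(\epsilon),\qquad Q_s(\xi-N\mathbf e)=w(s)\mathcal M\Phi^0_s(\xi)+O(\epsilon).
\]
We insert this in \eqref{fourier} at the frequencies $\xi\pm N\mathbf e$. There $\Phi^0$ is exponentially small, because $a>a_0$. Moreover $\psi(\xi\pm N\mathbf e)=\Lambda(1+o(1))$, and $s\mapsto\mathcal M\Phi^0_s(\xi)$ is Lipschitz. With $W(s):=\int_a^se^{-\Lambda(s-v)}w(v)\d v$, we get
\[
\Phi_s(\xi+N\mathbf e)=iN\overline{W(s)}\mathcal M\Phi_s^0(\xi)+o(\epsilon),\qquad\Phi_s(\xi-N\mathbf e)=-iNW(s)\mathcal M\Phi^0_s(\xi)+o(\epsilon).
\]
Consequently $Q_s(\xi)=-2N\,\mathrm{Im}\big(w(s)\overline{W(s)}\big)\mathcal M^2\Phi^0_s(\xi)+o(\epsilon)$, that is,
\begin{equation}\label{effective}
Q_s(\xi)=\mp\frac\epsilon2I(s)\,\E\big[\chi^2(X^0_s)e^{i\xi\cdot X^0_s}\big]+o(\epsilon),\qquad I(s):=\1_A(s)\int_0^\infty e^{-u}\sin u\;\1_A\Big(s-\frac u\Lambda\Big)\d u .
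\end{equation}
We also have $|\Phi_1(\xi)-\Phi_1^0(\xi)|\lesssim\epsilon|\xi|$ for all $\xi$. This follows from \eqref{decay} and \eqref{fourier} if $|\xi|\le N/2$, and from $\epsilon N\gtrsim1$ otherwise. We may thus integrate \eqref{fourier} against the Fourier transform of $\phi$ and use dominated convergence:
\begin{equation}\label{stokes}
\E\phi(X^{g^-}_1)-\E\phi(X^{g^+}_1)=\epsilon\int_a^{a'}I(s)\Psi(s)\d s+o(\epsilon).
\end{equation}

It remains to bound $I$ from below. Let
\[
f(\vartheta):=\int_\vartheta^\infty e^{-u}\sin u\d u=\tfrac12e^{-\vartheta}(\sin\vartheta+\cos\vartheta).
\]
Take $s\in A$, and let $\vartheta\in[0,2\pi)$ be $\Lambda s$ modulo $2\pi$. The cell containing $s$ contributes $\frac12-f(\vartheta)$ to $I(s)$. For $j\ge0$, the $(j+1)$-th earlier cell contributes $f(\vartheta)e^{-2\pi j}(1-e^{-2\pi})$ if it lies in $A$, and $0$ otherwise. Hence $I(s)=\frac12-\varsigma f(\vartheta)$ for some $\varsigma\in[0,1]$. Since $f\le\frac12$ on $[0,2\pi)$ and $f\le\frac14$ on $[\pi,2\pi)$, we have $I\ge0$ and $\int I\ge|A|/8$.

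The difference \eqref{stokes} is therefore $\gtrsim n^{-\beta}$. This proves \eqref{local-lower} in case (i), and in case (ii) when $\theta_*=\beta$.

\subsection{The last step: the order $\kappa\gamma_r/\alpha$}
The last step of $\pi^\kappa_n$ has length $h=n^{-\kappa}$. Let $L=1$ if $r\le p$, and $L=h^{1/\alpha}$ if $r>p$. Fix a real Schwartz function $\chi\ne0$ whose Fourier transform is supported in the unit ball, and set
\[
\phi(y):=\chi(y/L)\cos(2h^{-1/\alpha}y_1),\qquad w:=\1_{(1-\frac{2h}3,1-\frac h3]}-\1_{(1-h,1-\frac{2h}3]},
\]
\[
F:=h^{-\beta}\int_0^1w(s)\nabla P_{1-s}\phi\d s .
\]
For all $m\in[1,\infty]$ we have $\|\phi\|_{L^m}+h^{1/\alpha}\|\nabla\phi\|_{L^m}+\|F\|_{L^m}\lesssim L^{d/m}$. Since $\E|Z_h|\lesssim L$, we also have $\int|y||F(y)|\d y\lesssim L^{d+1}$.

The Fourier multiplier which maps $\phi$ to $F$ has modulus
\[
h^{-\beta}|\xi|\,\psi(\xi)^{-1}e^{-h\psi(\xi)/3}\big(1-e^{-h\psi(\xi)/3}\big)^2 .
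\]
This is $\asymp1$ on the annulus $1\le h^{1/\alpha}|\xi|\le3$, which contains the spectrum of $\phi$. Hence $\|F\|_{L^2}^2\asymp\|\phi\|_{L^2}^2\asymp L^d$. By the moment bound, half of $\|F\|^2_{L^2}$ is carried by a ball $\{|y|\le CL\}$. As $\rho^0_1$ is continuous and positive, $\int\rho^0_1|F|^2\gtrsim L^d$.

Let $M=\delta h^{-1/q}L^{-d/p}$ and $g^\pm(s,y)=\pm Mw(s)F(y)$. These perturbations are indistinguishable. They satisfy $\|g^\pm\|_{L^q-L^p}\lesssim\delta$ and $\mathcal N(g^\pm)\lesssim Mh^\beta\le\delta$. By \eqref{response} and \eqref{perturb},
\[
\E\phi(X^{g^+}_1)-\E\phi(X_1^{g^-})=2Mh^\beta\Big(\int\rho^0_1|F|^2+\big(O(\delta)+o(1)\big)L^d\Big).
\]
For small $\delta$ and large $n$, it follows that
\[
\|\rho_1^{g^+}-\rho_1^{g^-}\|_{L^r}\gtrsim Mh^\beta L^{d-d/r'}=\delta h^{\beta-1/q}L^{d/r-d/p}=\delta n^{-\kappa\gamma_r/\alpha}.
\]
This proves \eqref{local-lower} when $\theta_*=\kappa\gamma_r/\alpha$. Neither this pair nor the previous one depends on the level of the cutoff.

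\subsection{The cutoff: the order $\beta(p-1)$}
This term matters only if $p<2$, which forces $d=1$. Choose a Schwartz function $\phi$ with $\phi'(0)>0$, and $[a,a']\subset(a_0,1)$ so close to $1$ that
\[
I_0:=\int_a^{a'}\rho^0_s(0)\,P_{1-s}\phi'(0)\d s>0 .
\]
The steps of $\pi_n^\kappa$ which meet $[a,a']$ have length $\gtrsim1/n$. On these steps, the cutoff level is thus at most some $M\asymp n^\beta$. Let $z=(\delta/M)^p$ and
\[
g^j(s,y):=jM\1_{[a,a']}(s)\1_{[0,z]}(y),\qquad j=1,2 .
\]
These perturbations have the same truncation, so they are indistinguishable, and $\|g^j\|_{L^q-L^p}\le2\delta$. We have $\|k_u*\1_{[0,z]}\|_{L^\infty}\lesssim u^{-1/\alpha}(1\wedge zu^{-1/\alpha})$. Since $1/p\le\alpha-1$ and $p>1$, \eqref{elem} gives $\mathcal N(g^j)\lesssim Mz^{1/p}=\delta$. By \eqref{response} and \eqref{perturb}, for small $\delta$ and large $n$,
\[
\E\phi(X_1^{g^2})-\E\phi(X_1^{g^1})=Mz\big(I_0+O(\delta)+o(1)\big)\gtrsim\delta^pn^{-\beta(p-1)} .
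\]
This proves \eqref{local-lower} in the last case, and Theorem \ref{thm-lower} follows.

\section{Proof of weak well-posedness for the SDE (Theorem \ref{thm-wp})}\label{sec-wp}
In this section we use the first family of norms.

\subsection{Duhamel representation and uniqueness}
Let $X$ be admissible. By \eqref{holder}, $\int_0^1\|b_t\rho_t\|_{(a)}\d t<\infty$ for $a=\nu+D/m$, and this index is allowed in Lemma \ref{lem-res}. Apply It\^o's formula to $P_{t-s}\phi(X_s)$, with $\phi\in C_c^\infty$. This gives the identity in \eqref{duhamel} whenever $\int_0^t(t-s)^{-1/\alpha}\|b_s\rho_s\|_{L^1}\d s<\infty$, hence for a.e.\ $t$. Lemma \ref{lem-res}(iii) then gives $\rho\le H$ a.e. By Lemma \ref{lem-res}(ii), the above integral is finite for every $t$, and \eqref{duhamel} holds for every $t$.

Suppose that two admissible solutions have the same joint law at times $s_1<\dots<s_k$. Let $Y$ be a bounded function of the positions at these times. For $t>s_k$, the measure $\E[Y\1_{X_t\in\cdot}]$ satisfies the Duhamel identity started at $s_k$, with the same initial measure for both solutions. The difference $f$ of the two densities, extended by $0$ on $[0,s_k]$, satisfies $|f|\lesssim H$ and $|f|\le\cK|f|$. It vanishes by Lemma \ref{lem-res}(iii). By induction on $k$, the two laws coincide.

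\subsection{Existence and stability}\label{sec-exist}
Let $b^j\to b$ locally in measure, with the constants in Lemma \ref{lem-res} uniform in $j$. Let $(X^j,Z^j)$ be corresponding solutions satisfying \eqref{duhamel}. For small $\lambda>0$, Lemma \ref{lem-res}(ii) gives
\begin{equation}\label{UI}
\E\int_0^1|b^j(s,X^j_s)|^{1+\lambda}\d s\lesssim\int_0^1\|b^j_s\|_{L^p}^{1+\lambda}s^{-(1+\lambda)\nu}\d s\lesssim1 .
\end{equation}
The processes $X^j-Z^j$ are therefore tight in $C([0,1],\R^d)$. By Skorokhod's representation, we may assume that $(X^j-Z^j,Z^j)$ converges a.s.\ along a subsequence to some $(X-Z,Z)$.

The increments of $Z$ remain independent of the past of $(X,Z)$. The marginals of $X$ inherit the bounds $\|\rho_t\|_{L^m}\lesssim t^{-D/m'}$, $1<m<\infty$, which give the integrability required for admissibility. These uniform bounds, together with the theorems of Egorov and Lusin, imply that $b^j(s,X^j_s)\to b(s,X_s)$ in $\mathrm ds\otimes\P$-measure. By \eqref{UI}, the convergence holds in $L^1$. Thus $X$ is an admissible solution. By uniqueness, the whole sequence $X^j_1$ converges in law to $X_1$.

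For existence, take for $b^j$ a spatial mollification of $[b]_j$ at scale $1/j$. This does not increase $\|(|b|-M)_+\|_{L^q-L^p}$ for any $M\ge0$. The drift $b^j$ is bounded and Lipschitz in space, so there is a strong solution. This solution satisfies \eqref{duhamel}, by the argument of the previous subsection with $p=q=\infty$. Theorem \ref{thm-wp} follows. The same compactness argument applies to convergent sequences in the space $\mathcal B$ of Section \ref{sec-lower}, and gives the continuity used there.

\appendix
\section{Proof of the technical lemmas}\label{app}
\subsection{Proof of Lemma \ref{lem-noise} (Estimates on the stable kernel)}
By Fourier inversion $\pp_1(0)>0$, so $\pp_1>0$ on a centered ball of some radius $z$. Then $\pp_N>0$ on the ball of radius $Nz$. By scaling, $\pp_1>0$ on the ball of radius $N^\beta z$, for every integer $N$.

All space derivatives of $\pp_1$ are integrable. This is clear for $\alpha=2$. For $\alpha<2$, $Z_1$ is the independent sum of a compound Poisson variable and of its small jumps part, whose characteristic function is a Schwartz function. The generator of $Z$ maps $W^{2,1}$ boundedly into $L^1$, so all mixed derivatives of $\pp_u$ are bounded in $L^1$ for $u\in[1/2,2]$. Sobolev's inequality in the variables $(u,v)$ then gives $G\in L^1$. Fourier inversion gives $G\in L^\infty$. Under \eqref{S}, \eqref{pointwise-noise} gives $G_u\lesssim\bar p_\alpha(u,\cdot)$. The bound on $\|G_u\|_{(a)}$ follows for both families.

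For the second bound we may assume $c\le a$. It then follows from Young's inequality
\[
\|g*f\|_{(c)}\lesssim\|g\|_{(D-a+c)}\|f\|_{(a)}.
\]
For the second family, this is obtained by applying the usual inequality to each pair of cubes and using
\[
\sum_{i\in\mathbb Z^d}(1+|i|)^{-d-\alpha}(1+|j-i|)^{-d-\alpha}\lesssim(1+|j|)^{-d-\alpha}.
\]

\subsection{Proof of Lemma \ref{lem-res} (Iterated convolutions with the drift)}
\paragraph{Step 1: choice of the intermediate norms.}
For (i) we may assume $c\le a$. Consider the integrand of the $N$-th term in \eqref{resolvent}. Set $v_0=s$, $v_{N+1}=t$ and $u_i=v_{i+1}-v_i$ for $0\le i\le N$. Let $u_j$ be the longest of these gaps, so that $u_j\ge(t-s)/(N+1)$.

Just before the multiplication by $|b_{v_i}|$ we use the norm of index $x_i\in[0,D-\nu]$. The indices may depend on $(v_1,\dots,v_N)$. Put
\[
d_0=a-x_1,\qquad d_i=x_i+\nu-x_{i+1}\quad(0<i<N),\qquad d_N=x_N+\nu-c .
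\]
These numbers add up to $a-c+N\nu$. If they are all non-negative, \eqref{holder} and \eqref{kernel} bound the operator norm of the integrand by
\begin{equation}\label{chain}
C^{N+1}\prod_{i=1}^N\bb(v_i)\prod_{i=0}^Nu_i^{-1/\alpha-d_i}.
\end{equation}
Fix $x^-\in[a-\nu,a]\cap[0,D-\nu]$ and $x^+\in[c-\nu,c]\cap[0,D-\nu]$. Take $x_i=x^-$ for $i\le j$ and $x_i=x^+$ for $i>j$. Then $0\le d_i\le\nu$ for $i\ne j$, and $0\le d_j\le D$. For $i\neq j$ we have $u_i^{-d_i}\le u_i^{-\nu}(t-s)^{\nu-d_i}$. Absorbing powers of $N+1$ in $C^{N+1}$, we bound \eqref{chain} by
\begin{equation}\label{chain2}
C^{N+1}(t-s)^{-\frac1\alpha-(a-c)}\prod_{i=1}^N\bb(v_i)\prod_{i\ne j}u_i^{\frac\gamma\alpha-\frac1{q'}} .
\end{equation}
If $\gamma>0$, we apply H\"older's inequality in $v$, use $(u_i)_{i\ne j}$ as variables, and sum over $j$. The resulting Dirichlet integral bounds the $N$-th term by
\[
C^{N+1}\|\bb\|_{L^q}^N\,(N!)^{-\gamma/\alpha}\,(t-s)^{-\frac1\alpha-(a-c)},
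\]
and (i) follows.

\paragraph{Step 2: small critical drifts.}
Let $\gamma=0$. Since $0<\nu<D$ and $0<c\le a<D$, we can choose $x^-$ and $x^+$ in the interiors of their intervals. Then all the $d_i$ exceed a positive constant independent of $N$. We may therefore move each $x_i$ by $\pm\eps_0$, for a small fixed $\eps_0>0$. Such a move multiplies \eqref{chain} by $(u_{i-1}/u_i)^{\pm\eps_0}$. Choosing the favourable signs, we gain in \eqref{chain2} the factor
\[
\prod_{i=1}^N\Big(\frac{u_{i-1}}{u_i}\wedge\frac{u_i}{u_{i-1}}\Big)^{\eps_0}.
\]
In this factor we replace $u_j$ by $t-s$, which costs at most $(N+1)^{2\eps_0}$. After H\"older's inequality, it remains to integrate its $q'$-th power against $\prod_{i\ne j}\mathrm du_i/u_i$. We integrate from both ends of the chain towards $j$. Each variable contributes at most
\[
\int_0^\infty(z\wedge z^{-1})^{\eps_0q'}\frac{\mathrm dz}z=\frac2{\eps_0q'} .
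\]
The $N$-th term is thus at most $C^{N+1}\|\bb\|_{L^q}^N(t-s)^{-1/\alpha-(a-c)}$. This proves (i) when $\|\bb\|_{L^q}$ is small.

\paragraph{Step 3: general critical drifts.}
Choose $M$ so large that Step 2 applies to $(|b|-M)_+$, for the three pairs of indices $(a,a)$, $(a,c)$ and $(c,c)$. Let $\cR^0$ be the corresponding operator \eqref{resolvent}. Inserting $|b|\le(|b|-M)_++M$ and regrouping terms gives, for $g\ge0$,
\[
\cR_{s,t}g\le\cR^0_{s,t}g+\sum_{N\ge1}M^N\int_{s<v_1<\dots<v_N<t}\cR^0_{v_N,t}\cdots\cR^0_{s,v_1}g\d v .
\]
We use the pair $(a,a)$ before the longest gap, $(a,c)$ on it, and $(c,c)$ after it. The $N$-th term has norm at most $C^{N+1}M^N(N!)^{-\beta}(t-s)^{-1/\alpha-(a-c)}$. This completes the proof of (i).

\paragraph{Step 4: proof of (ii) and (iii).}
Let $a\vee\nu\le z\le D$, with $z<D$ if $\gamma=0$. By (i), \eqref{holder} and Lemma \ref{lem-noise},
\[
\|\cR_{s,t}(|b_s|G_s)\|_{(a)}\lesssim(t-s)^{-\frac1\alpha-(z-a)}\,\bb(s)\,s^{z-\nu-D}.
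\]
For $s\le t/2$, take $z$ so close to $D$ that $D-z+\nu<1/q'$. For $s>t/2$, take $z=a\vee\nu$. Then $1/\alpha+z-a<1/q'$, because either $\gamma>0$ or $a,\nu>0$. H\"older's inequality bounds both time integrals by $Ct^{a-D+\gamma/\alpha}$. This proves (ii).

Under the assumptions of (iii), part (i) gives $\int_0^1\|(\cS f)_t\|_{(a)}\d t<\infty$. Hence $\cK^Nf\to0$ a.e. Iterating the inequality for $f$ gives $f\le g+\cS g$ a.e., and we apply $\cK$ to both sides.

\subsection{Proof of Lemma \ref{lem-layer} (Contribution of one layer)}
We choose two indices $z$ and $a=z+(1+\lambda)\nu$. On a left layer we take $a=D-\eps$, and on a right layer we take $z=\eps$. For small $\eps$, both indices are allowed in Lemma \ref{lem-res}.

Let $s\in J$ and $s\le t\le s+\delta_s/2$. Write $\|\cR_{t,1}\|$ for the operator norm from index $a$ to index $c$. On a left layer, $\|\cR_{t,1}\|\lesssim1$ and $\|H_s\|_{(z)}\lesssim\delta^{-(1+\lambda)\nu-\eps}$. On a right layer, $\|\cR_{t,1}\|\lesssim\delta^{-1/\alpha-(a-c)_+}$ and $\|H_s\|_{(z)}\lesssim1$. In both cases,
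\[
\|\cR_{t,1}\|\,\|H_s\|_{(z)}\lesssim A_J:=\delta^{\sigma_J(\lambda)-\frac{1+\gamma}\alpha-(1+\lambda)\nu}.
\]
By \eqref{holder}, the left side of (a) is at most a constant times
\[
A_J\,\delta^{\beta\lambda}\int_J\bb(s)^{1+\lambda}\d s\lesssim A_J\,\delta^{\beta\lambda+1-(1+\lambda)/q}=\delta^{\sigma_J(\lambda)+\lambda\gamma/\alpha}.
\]

For (b), we use \eqref{kernel} from index $z+(1+\mu)\nu$ to index $z+\lambda\nu=a-\nu$. Set $\tilde w(u)=\1_{(0,1)}(u)\,w(u)\,u^{-1/\alpha-(1+\mu-\lambda)\nu}$. Then
\[
\|(\cS F)_1\|_{(c)}\lesssim A_J\,\delta^{\beta\mu-\frac1\alpha-(1+\mu-\lambda)\nu}\iint\bb(t)\,\tilde w\Big(\frac{t-s}\delta\Big)\bb(s)^{1+\mu}\d s\d t,
\]
where $s$ and $t$ range over an interval of length at most $2\delta$. Let $\tilde q=q\wedge(2+\mu)$, so that $\tilde q\ge1+\mu$ and $1/m+(2+\mu)/\tilde q=2$. On that interval, $\|\bb\|_{L^{\tilde q}}\lesssim\delta^{1/\tilde q-1/q}$. Young's inequality therefore bounds the double integral by $C\delta^{2-(2+\mu)/q}\|\tilde w\|_{L^m}$. The powers of $\delta$ add up to $\sigma_J(\lambda)+(1+\mu)\gamma/\alpha$, which proves (b).

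\end{document}
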